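\documentclass[11pt,reqno]{amsart}
\usepackage[DIV=12, oneside]{typearea}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\overline{B}}

\begin{document}

\title[Intrinsic H\"older estimates by a one-step coupling]{Intrinsic H\"older estimates for nonlocal operators\\ by a one-step coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the regularity theorem of Kassmann and Mimica for
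harmonic functions of jump processes. The kernels are merely measurable, and
their order may be anything below $2$, including zero. We stop two copies of the
process once and couple their positions. This bounds a weighted supremum of
oscillations by a fraction of itself. The proof needs no growth lemma and no
induction over scales, and it does not use the Markov property.
\end{abstract}

\maketitle

\section{Introduction}

A basic way to compare two averages of a function is to cancel the part that the
averaging measures have in common. The idea goes back to Doeblin's work on Markov
chains, see \cite{Lin92}. We use it in the following form.

\begin{Lem}\label{lem:doeblin}
Let $\pi_1,\pi_2$ be probability measures on $\R^d$ that dominate a measure $\nu$
of total mass $p\in(0,1)$. Then there are random variables $Z_1,Z_2$ with laws
$\pi_1,\pi_2$ such that $\P(Z_1=Z_2)\geq p$.
\end{Lem}

Indeed, with probability $p$ draw one point from $\nu/p$ and use it for both
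variables. Otherwise draw $Z_1$ and $Z_2$ independently from $(\pi_1-\nu)/(1-p)$
and $(\pi_2-\nu)/(1-p)$.

The purpose of this note is to show that one application of this lemma, together
with a tail bound, proves the main theorem of Kassmann and Mimica \cite{KM13}. We
begin with their setting. Let $\ell\colon(0,1)\to(0,\infty)$ be locally bounded
and regularly varying at zero with index $-\alpha\in(-2,0]$, see
Appendix~\ref{sec:appendix}. Let $K_0>0$ and $\kappa>1$, and let
$K\colon\R^d\times(\R^d\setminus\{0\})\to[0,\infty)$ be measurable and such that,
for every $x\in\R^d$,
\begin{align}
&\int_{\R^d}(1\wedge|h|^2)K(x,h)\,dh\leq K_0\,, \tag{$K_1$}\label{eq:K1}\\
&K(x,h)=K(x,-h)\qquad(h\neq0)\,, \tag{$K_2$}\label{eq:K2}\\
&\kappa^{-1}\frac{\ell(|h|)}{|h|^d}\leq K(x,h)\leq\kappa\,\frac{\ell(|h|)}{|h|^d}
\qquad(0<|h|<1)\,. \tag{$K_3$}\label{eq:K3}
\end{align}
The associated operator is
\[
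\cL f(x)=\frac12\int_{\R^d}\big(f(x+h)-2f(x)+f(x-h)\big)K(x,h)\,dh\,,
\qquad f\in C_b^2(\R^d)\,.
\]
As in \cite{KM13}, we are given a strong Markov process $X=(X_t,\P_x)$ with
c\`adl\`ag paths such that, for each $x\in\R^d$,
\begin{itemize}
\item[(i)] $X_0=x$ holds $\P_x$-almost surely;
\item[(ii)] $f(X_t)-f(X_0)-\int_0^t\cL f(X_v)\,dv$ is a $\P_x$-martingale whenever
$f\in C_b^2(\R^d)$.
\end{itemize}
The usual conventions on the filtration are in force, and
$\tau_B=\inf\{t>0\,|\,X_t\notin B\}$.

\begin{Def}
Let $D\subset\R^d$ be open. A bounded measurable function $u\colon\R^d\to\R$ is
\emph{harmonic in $D$} if $(u(X_{\tau_B\wedge t}))_{t\geq0}$ is a
$\P_x$-martingale for all $x\in\R^d$ and all bounded open sets $B$ with
$\cB\subset D$.
\end{Def}

The modulus of continuity is expressed through the decreasing function
\[
L(r)=\int_r^1\frac{\ell(t)}{t}\,dt\,,\qquad 0<r<1\,.
\]

\begin{Thm}[{\cite[Theorem 1.4]{KM13}}]\label{thm:main}
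There are $c>0$ and $\gamma\in(0,1)$, depending only on $d$, $K_0$, $\kappa$ and
$\ell$, with the following property. If $r\in(0,\frac12)$, $x_0\in\R^d$, and $u$
is bounded on $\R^d$ and harmonic in $B_r(x_0)$, then
\begin{equation}\label{eq:main}
|u(x)-u(y)|\leq c\,\|u\|_\infty\left(\frac{L(r)}{L(|x-y|)}\right)^{\gamma}
\qquad\text{for distinct } x,y\in B_{r/4}(x_0)\,.
\end{equation}
\end{Thm}

For $\ell(s)=s^{-\alpha}$ with $\alpha>0$ this is the H\"older estimate of Bass
and Levin \cite{BL02}. For $\ell=1$ the modulus is a negative power of
$\ln(1/|x-y|)$. Our proof makes no distinction between these cases, and it also
covers bounded $L$.

Let us recall the earlier proofs. The one in \cite{KM13} adapts the method of
\cite{BL02}. It establishes two-sided bounds for mean exit times, a bound for the
overshoot, and a Krylov--Safonov hitting estimate relative to an auxiliary
measure. An induction over a sequence of balls follows. In each step one selects
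the larger of two level sets and sums the contributions of all previous annuli.
The journal version \cite{KM17} adds an analytic proof for $C_b^2$ solutions,
which iterates a growth lemma in the manner of Silvestre \cite{Sil06}. The most
economical treatment known to us is due to Hansen \cite{Han17}. He shortens the
probabilistic estimates and isolates an abstract criterion on exit measures. The
two-sided exit time bounds, the auxiliary measure, the alternative between two
level sets and the induction all remain part of his proof.

We replace these steps by one statement about the process at a bounded stopping
time. It is formulated with the function
\[
H(s)=\sup_{x\in\R^d}\int_{\R^d}\Big(1\wedge\frac{|h|^2}{s^2}\Big)K(x,h)\,dh\,,
\qquad s>0\,,
\]
which is comparable to $L$ on $(0,\frac12]$.

\begin{Prop}\label{prop:step}
There are $s_0\in(0,\frac18)$ and $p\in(0,\frac18]$ such that the following holds
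for all $x\in\R^d$ and $s\in(0,s_0]$. For $y\in\cB_s(x)$ let $\pi_y$ be the law
under $\P_y$ of $X_T$, where
\[
T=\tau_{B_{2s}(x)}\wedge\frac{1}{4H(s)}\,.
\]
\begin{itemize}
\item[(a)] For all $y\in\cB_s(x)$ and $\rho>0$ we have
$\pi_y\big(\R^d\setminus B_\rho(y)\big)\leq\dfrac{H(\rho)}{2H(s)}$.
\item[(b)] The measures $\pi_y$, $y\in\cB_s(x)$, dominate a common measure of
total mass $p$.
\end{itemize}
\end{Prop}

By (a), the distance travelled has a tail of order $1/\lambda$ when it is measured
on the scale $1/H$. Its moment of order $\gamma$ is therefore at most
$1/(1-\gamma)$, which is close to $1$ for small $\gamma$. By (b) and
Lemma~\ref{lem:doeblin} we save the amount $p$, whatever $\gamma$ is.
Theorem~\ref{thm:main} thus comes down to the inequality
$4^\gamma\big(\frac1{1-\gamma}-p\big)<1$ for small $\gamma>0$.

The individual tools are known. The function $H$ and bounds like (a) go back to
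Pruitt \cite{Pru81}, see also \cite{Sch98} and \cite[Proposition 3.1]{KM13}. The
comparison of jump kernels behind (b) also underlies the hitting estimates in
\cite{BL02,KM13,Han17}. Its analytic counterpart is the weak Harnack inequality
of \cite{Sil14}, which is iterated to obtain H\"older estimates, see
\cite[Section 3.3]{FR24} and \cite{KSS26}. The combination of a Doeblin condition
with a weighted seminorm is modelled on the proof of Harris' theorem by Hairer and
Mattingly \cite{HM11}, and the absorption of a weighted supremum is familiar from
interior Schauder estimates. Couplings of whole jump processes are used in
\cite{LuW19,LiW18} to prove regularity under continuity assumptions on the
coefficients. Here only two probability measures are coupled, so no such
assumption is needed. Our contribution is the resulting proof of
Theorem~\ref{thm:main}.

Section~\ref{sec:scale} contains the estimates on the kernel. We prove
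Proposition~\ref{prop:step} in Section~\ref{sec:prob} and Theorem~\ref{thm:main}
in Section~\ref{sec:reg}. Apart from optional stopping, the only result we quote
is Potter's bound for regularly varying functions, which is stated in
Appendix~\ref{sec:appendix}. We write $B_r(x)$ and $\cB_r(x)$ for open and closed
balls, omitting the centre if it is $0$, and $\sigma$ for the area of the unit
sphere.

\section{The scale function}\label{sec:scale}

The function $H$ is finite by \eqref{eq:K1} and positive by \eqref{eq:K3}. Its
definition gives
\begin{equation}\label{eq:doubling}
H(\lambda s)\leq H(s)\leq\lambda^2H(\lambda s)\qquad(s>0,\ \lambda\geq1)\,.
\end{equation}
In particular, $H$ is nonincreasing and continuous. The next lemma is the only
place where regular variation enters.

\begin{Lem}\label{lem:kernel}
There are $C\geq1$, $s_0\in(0,\frac18)$ and $\delta\in(0,1]$, depending only on
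$d$, $K_0$, $\kappa$ and $\ell$, with the following properties.
\begin{itemize}
\item[(a)] $C^{-1}L(s)\leq H(s)\leq CL(s)$ for $0<s\leq\frac12$.
\item[(b)] For $x\in\R^d$ and $0<s\leq s_0$ there is a measurable function
$n\geq0$, vanishing on $\cB_{2s}(x)$, such that
\[
\int_{\R^d}n(z)\,dz=\delta H(s)\qquad\text{and}\qquad
K(y,z-y)\geq n(z)\quad\text{for } y\in B_{2s}(x),\ z\neq y\,.
\]
\end{itemize}
\end{Lem}

\begin{proof}
Put $j(t)=t^{-d}\ell(t)$. By Appendix~\ref{sec:appendix} there are $R\in(0,1)$ and
$\beta\in[1,2)$ such that
\begin{equation}\label{eq:potter}
\ell(a)\leq2\,(b/a)^\beta\,\ell(b)\qquad\text{and}\qquad j(b)\leq2j(a)
\qquad(0<a\leq b\leq R)\,.
\end{equation}
Let $\Lambda(s)=\int_s^R\ell(t)\,\frac{dt}{t}$ and $0<s\leq R/2$. Splitting the
integral in the definition of $H$ at $|h|=s$ and $|h|=R$, we get
\[
H(s)\leq\kappa\sigma s^{-2}\int_0^st\,\ell(t)\,dt+\kappa\sigma\Lambda(s)+K_0R^{-2}\,.
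\]
The first inequality in \eqref{eq:potter} yields
\[
s^{-2}\int_0^st\,\ell(t)\,dt\leq\frac{2\,\ell(s)}{2-\beta}\qquad\text{and}\qquad
\Lambda(s)\geq\int_s^{2s}\ell(t)\,\frac{dt}{t}\geq\frac{\ln2}{8}\,\ell(s)\,.
\]
Since also $\Lambda(s)\geq\Lambda(R/2)>0$, there is a constant $c_1$ with
\begin{equation}\label{eq:HLambda}
H(s)\leq c_1\Lambda(s)\qquad(0<s\leq R/2)\,.
\end{equation}

(a) By \eqref{eq:K3}, $H(s)\geq\kappa^{-1}\sigma L(s)$. For $s\leq R/2$ the upper
bound follows from \eqref{eq:HLambda} and $\Lambda\leq L$. It extends to
$R/2<s\leq\frac12$, because there $H(s)\leq H(R/2)$ and $L(s)\geq L(\frac12)>0$.

(b) Let $s_0=R/8$. Define $n(z)=j(2|z-x|)/(2\kappa)$ if $2s<|z-x|<R/2$, and
$n(z)=0$ otherwise. For $z$ in this annulus and $y\in B_{2s}(x)$ we have
$0<|z-y|\leq2|z-x|<R$. Hence $K(y,z-y)\geq\kappa^{-1}j(|z-y|)\geq n(z)$ by
\eqref{eq:K3} and \eqref{eq:potter}. By \eqref{eq:HLambda} and
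\eqref{eq:doubling},
\[
\int_{\R^d}n(z)\,dz=\frac{\sigma\Lambda(4s)}{2^{d+1}\kappa}
\geq\frac{\sigma H(4s)}{2^{d+1}\kappa c_1}\geq\delta H(s)\,,
\qquad\text{where }\ \delta=1\wedge\frac{\sigma}{2^{d+5}\kappa c_1}\,.
\]
Multiplying $n$ by a factor in $(0,1]$ gives equality.
\end{proof}

\section{Probabilistic estimates}\label{sec:prob}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Take $s_0$, $\delta$ and $n$ from Lemma~\ref{lem:kernel}, and set $p=\delta/8$.
Write $B=B_{2s}(x)$ and $t=1/(4H(s))$, so that $T=\tau_B\wedge t$. Let
$y\in\cB_s(x)$. By (i), (ii) and optional stopping,
\begin{equation}\label{eq:dynkin}
\int f\,d\pi_y=f(y)+\E_y\int_0^T\cL f(X_v)\,dv\qquad(f\in C_b^2(\R^d))\,.
\end{equation}
Each of the two assertions follows from a choice of $f$.

(a) The function $g(z)=1-e^{-|z|^2}$ satisfies $0\leq g\leq1$ and $D^2g\leq2I$.
Therefore
\[
g(z+h)-2g(z)+g(z-h)\leq2\,(1\wedge|h|^2)\,.
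\]
For $f(z)=g((z-y)/\rho)$ this gives $\cL f\leq H(\rho)$ on $\R^d$. Moreover
$f\geq0$, $f(y)=0$, and $f\geq\frac12$ outside $B_\rho(y)$. Now \eqref{eq:dynkin}
shows that $\frac12\pi_y(\R^d\setminus B_\rho(y))\leq tH(\rho)$, which is (a).

(b) If $\tau_B\leq t$, then $X_T\notin B$ by right continuity, so
$|X_T-y|\geq s$. Thus (a) with $\rho=s$ gives $\P_y(\tau_B\leq t)\leq\frac12$, and
hence $\E_yT\geq t/2$. Let $f\geq0$ be a $C^2$ function with compact support in
$\R^d\setminus\cB$. For $w\in B$ we have, by \eqref{eq:K2} and
Lemma~\ref{lem:kernel}(b),
\[
\cL f(w)=\int f(z)K(w,z-w)\,dz\geq\int f(z)n(z)\,dz\,.
\]
Since $X_v\in B$ for $v<T$, formula \eqref{eq:dynkin} gives
$\int f\,d\pi_y\geq\frac t2\int f(z)n(z)\,dz$. Such functions $f$ determine the
order of finite measures on the open set $\R^d\setminus\cB$, and $n$ vanishes on
$\cB$. So $\pi_y$ dominates the measure $\frac t2n(z)\,dz$. This measure does not
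depend on $y$, and its mass is $\frac t2\delta H(s)=p$.
\end{proof}

\section{Regularity of harmonic functions}\label{sec:reg}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $s_0$ and $p$ from Proposition~\ref{prop:step}, and let $\gamma=p/4$. Since
$\frac1{1-\gamma}\leq1+2\gamma$,
\[
q:=4^\gamma\Big(\frac1{1-\gamma}-p\Big)\leq4^\gamma(1-2\gamma)
\leq(4e^{-2})^\gamma<1\,.
\]
Fix distinct $x,y\in B_{r/4}(x_0)$ and put $r_0=s_0r$. Then $r_0\leq s_0$, and $u$
is harmonic in $B_{2r_0}(x)\subset B_r(x_0)$. Define
\[
\omega(s)=\sup_{y_1,y_2\in\cB_s(x)}|u(y_1)-u(y_2)|\,,\qquad
M=\sup_{s\geq|x-y|}\omega(s)H(s)^\gamma\,.
\]
Note that $M\leq2\|u\|_\infty H(|x-y|)^\gamma<\infty$. We claim that
\begin{equation}\label{eq:contraction}
\omega(s)H(s)^\gamma\leq qM\qquad\text{if }\ |x-y|\leq s<r_0\,.
\end{equation}

Let us first see how the theorem follows. For $s\geq r_0$ we trivially have
$\omega(s)H(s)^\gamma\leq2\|u\|_\infty H(r_0)^\gamma$. Together with
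\eqref{eq:contraction}, this gives
$M\leq\max\{qM,\,2\|u\|_\infty H(r_0)^\gamma\}$. As $q<1$ and $M$ is finite, we
conclude that $M\leq2\|u\|_\infty H(r_0)^\gamma$. In particular,
\begin{equation}\label{eq:mainH}
|u(x)-u(y)|\leq2\|u\|_\infty\left(\frac{H(r_0)}{H(|x-y|)}\right)^\gamma.
\end{equation}
By \eqref{eq:doubling} and Lemma~\ref{lem:kernel}(a), $H(r_0)\leq Cs_0^{-2}L(r)$
and $H(|x-y|)\geq C^{-1}L(|x-y|)$. This proves \eqref{eq:main} with
$c=2(C/s_0)^{2\gamma}$.

It remains to prove \eqref{eq:contraction}. Let $|x-y|\leq s<r_0$ and
$y_1,y_2\in\cB_s(x)$. By Proposition~\ref{prop:step}(b) and
Lemma~\ref{lem:doeblin}, there are random variables $Z_1,Z_2$ with laws
$\pi_{y_1},\pi_{y_2}$ and $\P(Z_1=Z_2)\geq p$. Since
$\cB_{2s}(x)\subset B_{2r_0}(x)$, harmonicity gives $u(y_i)=\E\,u(Z_i)$. Set
\[
S=\max\{s,\,|Z_1-y_1|,\,|Z_2-y_2|\}\,,\qquad V=\frac{H(s)}{H(S)}\geq1\,.
\]
Both $Z_1$ and $Z_2$ lie in $\cB_{2S}(x)$. By the definition of $M$ and
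\eqref{eq:doubling},
\[
|u(Z_1)-u(Z_2)|\leq\omega(2S)\leq MH(2S)^{-\gamma}\leq4^\gamma MH(s)^{-\gamma}V^\gamma\,.
\]
The left-hand side vanishes on $\{Z_1=Z_2\}$, and $V\geq1$. Therefore
\begin{equation}\label{eq:coupled}
|u(y_1)-u(y_2)|\,H(s)^\gamma\leq4^\gamma M\,\E\big[V^\gamma;\,Z_1\neq Z_2\big]
\leq4^\gamma M\big(\E V^\gamma-p\big)\,.
\end{equation}

Let $\lambda>1$. If $V>\lambda$ is possible at all, then by continuity there is
$\rho>s$ with $H(\rho)=H(s)/\lambda$. The event $V>\lambda$ forces $S>\rho$, that
is, $|Z_i-y_i|>\rho$ for $i=1$ or $i=2$. So Proposition~\ref{prop:step}(a) gives
$\P(V>\lambda)\leq1/\lambda$, and
\[
\E V^\gamma=1+\int_1^\infty\gamma\lambda^{\gamma-1}\,\P(V>\lambda)\,d\lambda
\leq\frac1{1-\gamma}\,.
\]
Inserting this in \eqref{eq:coupled} and taking the supremum over $y_1,y_2$, we
obtain \eqref{eq:contraction}.
\end{proof}

\begin{Rem}
The Markov property was not used, so $(\P_x)$ may be any family of solutions of
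the martingale problem (i), (ii). Condition \eqref{eq:K3} entered only through
$H>0$ and Lemma~\ref{lem:kernel}. Hence \eqref{eq:mainH} holds, with
$\gamma=\delta/32$, for every kernel with $H>0$ that satisfies \eqref{eq:K1},
\eqref{eq:K2} and the conclusion of Lemma~\ref{lem:kernel}(b).
\end{Rem}

\begin{Rem}
A right-hand side, as in \cite[Theorem 3]{KM17}, is easily included. Suppose that
$u\in C_b^2(\R^d)$ and $|\cL u|\leq F$ in $B_r(x_0)$. By \eqref{eq:dynkin},
$|u(y_i)-\E\,u(Z_i)|\leq F/(4H(s))$. This adds at most
$\frac12FH(r_0)^{\gamma-1}$ to the right-hand side of \eqref{eq:contraction}.
Consequently \eqref{eq:mainH} holds with $2\|u\|_\infty$ replaced by
$2\|u\|_\infty+F/\big(2(1-q)H(r_0)\big)$.
\end{Rem}

\appendix

\section{Regular variation}\label{sec:appendix}

A measurable function $\ell\colon(0,1)\to(0,\infty)$ is \emph{regularly varying at
zero with index $-\alpha$} if $\ell(\lambda t)/\ell(t)\to\lambda^{-\alpha}$ as
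$t\to0+$, for each $\lambda>0$. Potter's theorem
\cite[Theorem 1.5.6(iii)]{BGT87}, applied to $t\mapsto\ell(1/t)$, states that for
every $\varepsilon>0$ there is $R\in(0,1)$ such that
\[
\frac{\ell(a)}{\ell(b)}\leq2\max\Big\{\Big(\frac ab\Big)^{-\alpha-\varepsilon},
\Big(\frac ab\Big)^{-\alpha+\varepsilon}\Big\}\qquad\text{for all } a,b\in(0,R]\,.
\]
For $\alpha\in[0,2)$ choose $\varepsilon=1-\alpha/2$ and
$\beta=\alpha+\varepsilon\in[1,2)$. If $0<a\leq b\leq R$, we obtain
$\ell(a)\leq2(b/a)^\beta\ell(b)$. Exchanging $a$ and $b$ gives
$\ell(b)\leq2(b/a)^{\varepsilon-\alpha}\ell(a)\leq2(b/a)^d\ell(a)$, because
$\varepsilon-\alpha\leq1\leq d$. These are the two inequalities in
\eqref{eq:potter}.

\end{document}
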